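\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp growth of indeterminate moment problems\\ and the spectrum in Valent's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b_n$ be the off-diagonal Jacobi parameters of an indeterminate moment problem with orthonormal polynomials $P_n$. We prove that $\log(\sum|P_n(ir)|^2)^{1/2}$ is always at least $\sum\arsinh(r/2b_n)-\frac12\log2$, and that this sum gives the growth of the problem up to $O(\log r)$ under mild conditions. Valent's formula for the type, estimated by Berg and Szwarc and proved by Bochkov, follows with a logarithmic remainder. For symmetric problems with $b_n=n^\kappa(1+O(1/n))$ we find the optimal tail condition under which that formula holds. Without it the order can be any number in $[1/\kappa,1)$, even if $b_n$ increases. We also compute the density of the spectrum when the diagonal is comparable to $b_n$.

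For birth and death rates which are polynomials of degree $p\ge3$, we determine $x_n^{1/p}$ up to $o(1)$, where $(x_n)$ is the support of any N-extremal solution.
\end{abstract}

\section{Introduction and results}

Consider an indeterminate Hamburger moment problem with Jacobi parameters $a_n\in\R$, $b_n>0$. Its orthonormal polynomials $P_n$ and its polynomials of the second kind $Q_n$ solve
\begin{equation}\label{eq:rec}
zr_n=b_nr_{n+1}+a_nr_n+b_{n-1}r_{n-1},\qquad n\ge1,
\end{equation}
with $P_0=1$, $P_1=(z-a_0)/b_0$, $Q_0=0$, $Q_1=1/b_0$. Put
$$
P(z)=\Big(\sum_{n=0}^\infty|P_n(z)|^2\Big)^{1/2},\qquad M(r)=\max_{|z|=r}P(z).
$$
By \cite{BP}, $P$ has the same order, type and indicator as the four entries of the Nevanlinna matrix. These are called the order, type and indicator of the problem.

Valent \cite{Va} studied the Stieltjes problems with birth and death rates
\begin{equation}\label{eq:rates}
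\lambda_n=\prod_{j=1}^p(pn+e_j),\qquad \mu_n=\prod_{j=1}^p(pn+d_j),
\end{equation}
where $e_j>0$, $d_j>-p$ and $\mu_0=0$. We write
$$
\sigma=\frac1p\sum_{j=1}^p(e_j-d_j),\qquad s=\frac1{2p^2}\sum_{j=1}^p(e_j+d_j).
$$
The Stieltjes problem is indeterminate exactly when $1<\sigma<p-1$. Valent conjectured that it then has order $1/p$, indicator $\tau\cos((\theta-\pi)/p)$ and type
\begin{equation}\label{eq:tau}
\tau=\int_0^1\frac{du}{(1-u^p)^{2/p}}=\frac1pB\Big(\frac1p,1-\frac2p\Big).
\end{equation}
Romanov \cite{Ro} established the order. Berg and Szwarc \cite{BS} expressed the type through multi-zeta values, and placed it between $\pi/(p\sin(\pi/p))$ and $\pi/(p\sin(\pi/p)\cos(\pi/p))$. Bochkov \cite{Bo} found the growth of these multi-zeta values and thereby proved \eqref{eq:tau}. For more general parameters with power asymptotics, Pruckner \cite{Pr} and Reiffenstein \cite{Re1} determined the order, with bounds for the growth which differ by a constant factor.

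Our first main result applies to all indeterminate problems. Let
$$
\psi(x)=\arsinh\frac x2,\qquad \Lambda(r)=\sum_{n=0}^\infty\psi(r/b_n),
$$
and write $u_n=Q_n^2(0)$, $v_n=P_n^2(0)$, $w_n=u_n+v_n$. Define
$$
L_N=\sum_{n\ge N}w_n,\qquad \Delta_N=\Big(\sum_{n\ge N}u_n\sum_{n\ge N}v_n\Big)^{1/2},
$$
$$
R_N=\sum_{n=0}^{N-1}\frac{|a_n|}{2b_n}+\sum_{n=1}^{N-1}\log^+\frac{b_{n-1}}{b_n}.
$$
Note that $R_N=0$ for a symmetric problem (that is, $a_n=0$) with increasing $b_n$.

\begin{thm}\label{thm:main}
For every indeterminate moment problem there is a constant $C$ such that for all $r\ge1$ and $N\ge1$
$$
\Lambda(r)-\tfrac12\log2\le\log P(ir)\le\log M(r)\le\Lambda(r)+R_N+r\Delta_N+\log(Cr^2\sqrt N).
$$
In particular, if $R_N=O(\log N)$ and $\Delta_N=O(N^{-\eps})$ for some $\eps>0$, then
$$
\log M(r)=\Lambda(r)+O(\log r).
$$
\end{thm}

The lower bound is a quantitative form of Carleman's criterion. It contains the result of Reiffenstein \cite{Re2} that the order is at least the exponent of convergence of $(b_n)$, and it supplies the sharp constant. For $\kappa>1$ put
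$$
\tau_\kappa=\frac12B\Big(\frac1{2\kappa},1-\frac1\kappa\Big).
$$

\begin{cor}\label{cor:valent}
Let the problem be indeterminate, and let $c>0$, $\kappa>1$.
\begin{enumerate}
\item[\rm(i)] If $b_n\le(c+o(1))n^\kappa$, then $\log P(ir)\ge(\tau_\kappa+o(1))(r/c)^{1/\kappa}$.
\item[\rm(ii)] If $b_n=cn^\kappa(1+O(1/n))$, $a_n=O(b_n/n)$ and $\Delta_N=O(N^{-\eps})$ for some $\eps>0$, then $\log M(r)=\tau_\kappa(r/c)^{1/\kappa}+O(\log r)$.
\item[\rm(iii)] The symmetric problem associated with the rates \eqref{eq:rates}, $1<\sigma<p-1$, satisfies $\log M(r)=\tau r^{2/p}+O(\log r)$.
\end{enumerate}
\end{cor}

Part (iii) is Bochkov's theorem with a remainder term. Parts (i) and (ii) show that Valent's constant is the least possible type, whatever the diagonal is. In \cite[Lemma 5.2]{BS} the lower bound has the smaller constant $\kappa$.

One might expect that a symmetric indeterminate problem with $b_n\sim n^\kappa$ always has order $1/\kappa$ and type $\tau_\kappa$, at least if $b_n$ increases. This is false, and the threshold is doubly logarithmic.

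\begin{thm}\label{thm:threshold}
Let $\kappa>1$ and $1/\kappa\le\rho<1$. Consider symmetric indeterminate problems with $b_n=n^\kappa(1+O(1/n))$.
\begin{enumerate}
\item[\rm(i)] If $L_N=o((\log\log N)^{1-\kappa})$, then $\log M(r)\sim\tau_\kappa r^{1/\kappa}$.
\item[\rm(ii)] If $L_N=O((\log\log N)^{1-1/\rho})$, then $\log M(r)=O(r^\rho)$.
\item[\rm(iii)] For every $A>0$ there is a problem as in {\rm(ii)}, with $b_n$ strictly increasing, whose order is $\rho$ and whose type exceeds $A$.
\end{enumerate}
In particular, $o$ cannot be replaced by $O$ in {\rm(i)}.
\end{thm}

The method also gives the exact growth when $a_n$ is as large as $b_n$.

\begin{thm}\label{thm:weyl}
Consider an indeterminate problem with $b_n\sim n^\kappa$, $\kappa>1$, $a_n/b_n\to\omega\in(-2,2)$ and $\Delta_N=O(N^{1-\kappa})$. Put
$$
c_\pm=\frac1\pi\int_0^{2\pm\omega}\frac{y^{-1/\kappa}\,dy}{\sqrt{4-(y\mp\omega)^2}}.
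$$
The order is $1/\kappa$, and for $0<\theta<\pi$
$$
\lim_{r\to\infty}\frac{\log P(re^{i\theta})}{r^{1/\kappa}}=\frac{\pi}{\sin(\pi/\kappa)}\Big(c_+\cos\frac{\pi-\theta}\kappa+c_-\cos\frac\theta\kappa\Big).
$$
The support of each N-extremal solution has $(c_++o(1))r^{1/\kappa}$ points in $(0,r)$ and $(c_-+o(1))r^{1/\kappa}$ points in $(-r,0)$.
\end{thm}

After scaling, this covers all limit circle matrices of \cite[Theorem 1]{Pr}, since $w_n=O(n^{-\kappa})$ is shown there. Pruckner's two bounds for the upper density are thus replaced by an exact density. We do not treat $|\omega|=2$, except for Stieltjes problems through their symmetrization.

Berg and Szwarc \cite[Theorem 1.2]{BS} bound the order by a harmonic mean, assuming symmetry, a pointwise comparison of $u_n$ with $v_n$, and a monotonicity condition. All three assumptions can be omitted.

\begin{thm}\label{thm:harm}
Let $(u_n)\in\ell^\alpha$ and $(v_n)\in\ell^\beta$, where $0<\alpha,\beta\le1$, and let $2/\gamma=1/\alpha+1/\beta$. Then $\log M(r)=o(r^\gamma)$. If $\alpha,\beta<1$, then also $\int_1^\infty r^{-1-\gamma}\log M(r)\,dr<\infty$.
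\end{thm}

Related bounds for canonical systems are in \cite{PRW,Re2}, and we claim no priority for the estimate of the order contained in this theorem.

Our second main result returns to Valent's rates. His conjecture describes the spectrum to leading order, where $e_j$ and $d_j$ play no role. We find the next term, in which they do appear.

\begin{thm}\label{thm:zeros}
Let $x_0<x_1<\cdots$ be the support of an N-extremal solution of the problem with the rates \eqref{eq:rates}, $1<\sigma<p-1$. Then, as $n\to\infty$,
\begin{equation}\label{eq:zeros}
\frac{\tau\sin(\pi/p)}{\pi}\,x_n^{1/p}=n+s\pm\frac{\sigma-1}{2(p-2)}+o(1).
\end{equation}
The sign is $+$ for the Friedrichs solution and $-$ for all the others.
\end{thm}

For the quartic rates $(e_j)=(1,2,2,3)$, $(d_j)=(-1,0,0,1)$, the right side is $n+\frac14\pm\frac14+o(1)$. This agrees with the two supports computed explicitly in \cite{BV}.

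Theorems~\ref{thm:main}, \ref{thm:weyl} and \ref{thm:harm} and Corollary~\ref{cor:valent} are proved in Section 4, Theorem~\ref{thm:threshold} in Section 5, and Theorem~\ref{thm:zeros} in Section 6.

\section{Preliminaries}

The general facts in this section can be found in \cite{Ak,Si}. The letter $C$ denotes constants which may depend on the moment problem. Let $\xi_n=(B_n,D_n)^T$, where
$$
B_n(z)=-1+z\sum_{k<n}Q_k(0)P_k(z),\qquad D_n(z)=z\sum_{k<n}P_k(0)P_k(z).
$$
The limits $B,D$ are entries of the Nevanlinna matrix. The N-extremal solutions are supported by the zeros of $D$ or of $B+tD$, $t\in\R$, and any two of these sets interlace. Since $P_n(z)=Q_n(0)D_n(z)-P_n(0)B_n(z)$, we have
\begin{equation}\label{eq:transfer}
\xi_{n+1}=(I+zT_n)\xi_n,\qquad T_n=\begin{pmatrix}Q_n(0)\\P_n(0)\end{pmatrix}\begin{pmatrix}-P_n(0)&Q_n(0)\end{pmatrix},
\end{equation}
and, with the Euclidean norm,
\begin{equation}\label{eq:Pxi}
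P(z)\le\sqrt{L_0}\,\sup_n\|\xi_n(z)\|.
\end{equation}
The Christoffel--Darboux formula gives
\begin{equation}\label{eq:CD}
\im z\sum_{k=0}^n|P_k(z)|^2=b_n\im\big(P_{n+1}(z)\overline{P_n(z)}\big)
\end{equation}
and $|\im z|P(z)^2\le|B(z)D(z)|$. Also $|B(z)|,|D(z)|\le C|z|P(z)$ for $|z|\ge1$. Hence on every nonreal ray
\begin{equation}\label{eq:DP}
\log|D(z)|=\log P(z)+O(\log|z|).
\end{equation}

In a symmetric problem $u_{2n}=v_{2n+1}=0$, and the $w_n$ are determined by
\begin{equation}\label{eq:w}
w_0=1,\qquad w_nw_{n+1}=b_n^{-2}.
\end{equation}
The symmetric problem associated with rates $\lambda_n,\mu_n$ has $b_{2n}^2=\lambda_n$ and $b_{2n+1}^2=\mu_{n+1}$. It has twice the order of the Stieltjes problem, and the same type. Put $\pi_k=\lambda_0\cdots\lambda_{k-1}/(\mu_1\cdots\mu_k)$. For the rates \eqref{eq:rates} it is shown in \cite[Section 4]{BS} that
\begin{equation}\label{eq:pi}
w_{2k}=\pi_k\sim c_1k^{\sigma-p},\qquad w_{2k+1}=\frac1{\lambda_k\pi_k}\sim c_2k^{-\sigma},\qquad c_1c_2=p^{-p}.
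\end{equation}

Finally, $\psi$ is increasing and subadditive on $[0,\infty)$, and $0<\psi'\le\frac12$.

\section{Some lemmas on growth}

\begin{lem}\label{lem:lower}
For $r>0$ we have $2P(ir)^2\ge e^{2\Lambda(r)}$.
\end{lem}

\begin{proof}
Let $K_n=\sum_{k\le n}|P_k(ir)|^2$, $K_{-1}=0$, and $S_n=K_n+K_{n-1}$. By \eqref{eq:CD},
$$
(r/b_n)^2K_n^2\le(K_{n+1}-K_n)(K_n-K_{n-1}).
$$
Multiply by $S_{n+1}S_n$ and use the identity
$$
(K_{n+1}^2-K_n^2)(K_n^2-K_{n-1}^2)=K_n^2(K_{n+1}-K_{n-1})^2-(K_n^2-K_{n+1}K_{n-1})^2.
$$
Since $K_{n+1}-K_{n-1}=S_{n+1}-S_n\ge0$, we obtain
$$
\frac r{b_n}\le\frac{S_{n+1}-S_n}{\sqrt{S_{n+1}S_n}}=2\sinh\Big(\frac12\log\frac{S_{n+1}}{S_n}\Big).
$$
Thus $S_{n+1}\ge e^{2\psi(r/b_n)}S_n$. It remains to note that $S_0=1$ and $S_n\to2P(ir)^2$.
\end{proof}

The upper bounds rest on the fact that both matrices
\begin{equation}\label{eq:norm}
\begin{pmatrix}x&1\\1&0\end{pmatrix},\quad\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad x\ge0,
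\end{equation}
have operator norm exactly $e^{\psi(x)}$. The rescaling in the next lemma is an idea from Romanov's method \cite{Ro}; see also \cite{Pr}.

\begin{lem}\label{lem:gauge}
For $|z|=r$, $t>0$ and $0\le m\le n$,
$$
\|\xi_n(z)\|\le\max(t,t^{-1})\exp\Big(\sum_{k=m}^{n-1}\psi\big(r(tu_k+v_k/t)\big)\Big)\|\xi_m(z)\|.
$$
\end{lem}

\begin{proof}
Let $S=\operatorname{diag}(t^{1/2},t^{-1/2})$, so that $\|S\|\|S^{-1}\|=\max(t,t^{-1})$. The matrix $ST_kS^{-1}$ is nilpotent of rank one, with norm $tu_k+v_k/t$. Hence $I+zST_kS^{-1}$ is unitarily equivalent to the second matrix in \eqref{eq:norm} with $x=r(tu_k+v_k/t)$. Now use \eqref{eq:transfer}.
\end{proof}

\begin{lem}\label{lem:upper}
Let $|z|=r\ge1$, $N\ge1$ and $P_N^*(z)=\max_{n\le N}|P_n(z)|$. Then
\begin{enumerate}
\item[\rm(i)] $\log P_N^*(z)\le\Lambda(r)+R_N$,
\item[\rm(ii)] $\max_{n\le N}\|\xi_n(z)\|\le Cr\sqrt N\,P_N^*(z)$,
\item[\rm(iii)] $P(z)\le Cr^2\sqrt N\,e^{r\Delta_N}P_N^*(z)$.
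\end{enumerate}
\end{lem}

\begin{proof}
(i) With $x_n=(r+|a_n|)/b_n$, the recurrence gives, entry by entry,
$$
\begin{pmatrix}|P_{n+1}|\\|P_n|\end{pmatrix}\le\max\Big(1,\frac{b_{n-1}}{b_n}\Big)\begin{pmatrix}x_n&1\\1&0\end{pmatrix}\begin{pmatrix}|P_n|\\|P_{n-1}|\end{pmatrix}.
$$
For $n=0$ we put $P_{-1}=0$ and omit the maximum. Take norms and use $\psi(x_n)\le\psi(r/b_n)+|a_n|/(2b_n)$.

(ii) The definition of $\xi_n$ gives $\|\xi_n\|\le1+rP_N^*\sum_{k<N}\sqrt{w_k}$. The sum is at most $\sqrt{NL_0}$, and $P_N^*\ge1$.

(iii) Put $U=\sum_{k\ge N}u_k$ and $V=\sum_{k\ge N}v_k$, and let $t$ be the point of $[1/r,r]$ nearest to $\sqrt{V/U}$. Then
$$
r(tU+V/t)\le2r\Delta_N+L_0.
$$
This is clear if $t=\sqrt{V/U}$. If $t=r<\sqrt{V/U}$, then $rtU\le r\Delta_N$ and $rV/t\le L_0$. The remaining case is symmetric. Lemma~\ref{lem:gauge} with $\psi(x)\le x/2$ now gives $\|\xi_n\|\le Cre^{r\Delta_N}\|\xi_N\|$ for $n\ge N$. Combine this with (ii) and \eqref{eq:Pxi}.
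\end{proof}

\section{Results about order and type}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities follow from Lemma~\ref{lem:lower} and Lemma~\ref{lem:upper}(i),(iii). For the last assertion take $N=\lceil r^{1/\eps}\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:valent}]
Computing the area under the graph in the other order, and then putting $u=e^{-2y}$, we get
$$
\int_0^\infty\psi(t^{-\kappa})\,dt=\int_0^\infty(2\sinh y)^{-1/\kappa}dy=\frac12\int_0^1u^{\frac1{2\kappa}-1}(1-u)^{-\frac1\kappa}du=\tau_\kappa.
$$
Comparison of the sum with the integral gives, for fixed $n_0>|n_1|$,
\begin{equation}\label{eq:sum}
\sum_{n\ge n_0}\psi\Big(\frac r{c(n+n_1)^\kappa}\Big)=\tau_\kappa(r/c)^{1/\kappa}+O(\log r).
\end{equation}
Part (i) follows from this and Lemma~\ref{lem:lower}.

In (ii) there is $n_1$ with $c(n-n_1)^\kappa\le b_n\le c(n+n_1)^\kappa$ for large $n$. Hence $\Lambda(r)$ equals the right side of \eqref{eq:sum}. Moreover $R_N=O(\log N)$, so Theorem~\ref{thm:main} applies.

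Part (iii) is the case $\kappa=p/2$, $c=\kappa^\kappa$ of (ii). Indeed, $\Delta_N=O(N^{1-\kappa})$ by \eqref{eq:pi}, and $\tau_\kappa/\kappa=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Theorem~\ref{thm:main} with $N=\lceil r^{1/\kappa}\rceil$ gives $\log M(r)\asymp r^{1/\kappa}$.

Fix $\theta$ and let $z=re^{i\theta}$. We first find the limit of the ratios $\rho_n=P_{n+1}(z)/P_n(z)$, in the manner of Kuijlaars and Van Assche \cite{KVA}. From
$$
\rho_n=\frac{z-a_n}{b_n}-\frac{b_{n-1}}{b_n\rho_{n-1}}
$$
we get by induction
\begin{equation}\label{eq:ratio}
\frac{\im z}{b_n}\le\im\rho_n\le|\rho_n|\le\frac{r+|a_n|}{b_n}+\frac{b_{n-1}^2}{b_n\im z}.
\end{equation}
Let $r\to\infty$ and $nr^{-1/\kappa}\to t>0$, and put $\zeta=e^{i\theta}t^{-\kappa}-\omega$. By \eqref{eq:ratio}, every limit point of $(\rho_{n+j})_{j\in\mathbb Z}$ is a two-sided orbit of the map $w\mapsto\zeta-1/w$ inside a compact subset of the upper half-plane. This map is loxodromic, and its repelling fixed point lies in the lower half-plane. So the orbit is constant, equal to the root of $w+1/w=\zeta$ with $|w|>1$. Thus
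$$
\log|\rho_n|\to G(\zeta)=\frac1\pi\int_{-2}^2\frac{\log|\zeta-y|}{\sqrt{4-y^2}}\,dy\ge0.
$$
By \eqref{eq:ratio} we also have $\big|\log|\rho_n|\big|\le C\big(1+|\log((n+1)r^{-1/\kappa})|\big)$. For fixed $A>0$ and $N=\lceil Ar^{1/\kappa}\rceil$, dominated convergence therefore gives
$$
r^{-1/\kappa}\log P_N^*(z)\to\int_0^AG(e^{i\theta}t^{-\kappa}-\omega)\,dt.
$$
By Lemma~\ref{lem:upper}(iii),
$$
0\le\log P(z)-\log P_N^*(z)\le CA^{1-\kappa}r^{1/\kappa}+O(\log r).
$$
Letting $A\to\infty$, we see that the limit in the theorem exists and equals the integral over $(0,\infty)$. Since $G(-\omega)=0$, this integral is
$$
\frac1\pi\int_{\omega-2}^{\omega+2}\int_0^\infty\log\Big|1-\frac{e^{i\theta}}{yt^\kappa}\Big|\,dt\,\frac{dy}{\sqrt{4-(y-\omega)^2}}.
$$
The inner integral equals $\pi|y|^{-1/\kappa}/\sin(\pi/\kappa)$ times $\cos((\pi-\theta)/\kappa)$ if $y>0$, and times $\cos(\theta/\kappa)$ if $y<0$. This gives the stated formula.

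By \eqref{eq:DP} the same limit holds for $\log|D|$. So $D$ has completely regular growth on all nonreal rays, and hence in the plane. The densities of its zeros on the two half-axes are then $\kappa/(2\pi)$ times the jumps of the derivative of the indicator at $0$ and $\pi$; see \cite[Chapter III]{Le}. They are equal to $c_+$ and $c_-$. Interlacing gives the result for the other N-extremal solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
Use Lemma~\ref{lem:gauge} with $m=0$ and $t=r^{\gamma/\alpha-1}$. Then $rt=r^{\gamma/\alpha}$ and $r/t=r^{\gamma/\beta}$, so by \eqref{eq:Pxi} and subadditivity
$$
\log M(r)\le\sum_k\psi(r^{\gamma/\alpha}u_k)+\sum_k\psi(r^{\gamma/\beta}v_k)+O(\log r).
$$
The function $\psi(x)/x^\alpha$ is bounded and tends to $0$ at infinity. By dominated convergence the first sum is $o(r^\gamma)$. If $\alpha<1$, its integral over $(0,\infty)$ against $r^{-1-\gamma}dr$ is
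$$
\frac\alpha\gamma\sum_ku_k^\alpha\int_0^\infty\psi(x)x^{-1-\alpha}dx<\infty.
$$
The second sum is treated in the same way.
\end{proof}

\section{The threshold for symmetric moment problems}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, parts (i) and (ii)]
By \eqref{eq:w} we have $w_{n+2}/w_n=1+O(1/n)$. So there is $K>0$ such that $w_j\le C(j/i)^Kw_i$ whenever $1\le i\le j$ have the same parity. Put $\eps=(\kappa-1)/2$, $\delta=\eps/(1+K)$ and $N_j=\lceil\exp((1+\delta)^j)\rceil$.

Let $U_j$ and $V_j$ be the sums of $u_n$ and of $v_n$ over the block $N_j\le n<N_{j+1}$, and put $m_j=U_j+V_j$. Since $N_{j+1}\le2N_j^{1+\delta}$,
$$
U_jV_j\le CN_j^{2(1+\delta+K\delta)}w_{N_j}w_{N_j+1}\le CN_j^{-2\eps}.
$$
Hence one of $U_j,V_j$ is at most $CN_j^{-\eps}$. Apply Lemma~\ref{lem:gauge} on the block, with $t=1+rm_j$ if it is $U_j$, and with $1/t=1+rm_j$ otherwise. Using $\psi(x)\le x/2$ and $x/(1+x)\le\log(1+x)$, we get for $N_j\le n\le N_{j+1}$ and $|z|=r\ge1$
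$$
\log\frac{\|\xi_n\|}{\|\xi_{N_j}\|}\le2\log(1+rm_j)+Cr^2N_j^{-\eps}.
$$

For large $r$ let $J$ be the first index with $N_J\ge r^{2/\eps}$. Then $\sum_{j\ge J}r^2N_j^{-\eps}=O(1)$, and both $\log N_J$ and $R_{N_J}$ are $O(\log r)$. Use Lemma~\ref{lem:upper}(i),(ii) up to $N_J$, and the block estimate after that. By \eqref{eq:Pxi},
\begin{equation}\label{eq:blocks}
\log M(r)\le\Lambda(r)+O(\log r)+2\sum_{j\ge1}\log(1+rm_j).
\end{equation}

Since $\log\log N_j\asymp j$, the hypothesis in (ii) gives $\sum_{j\ge2^k}m_j\le\eta_k2^{k(1-1/\rho)}$ with $\eta_k$ bounded. In (i) the same holds with $\rho=1/\kappa$ and $\eta_k\to0$. By concavity,
$$
\sum_{2^k\le j<2^{k+1}}\log(1+rm_j)\le2^k\log(1+r\eta_k2^{-k/\rho}).
$$
Now $\sum_k2^k\log(1+y2^{-k/\rho})\le Cy^\rho$ for $y>0$, and each fixed $k$ contributes $O(\log r)$. So the sum in \eqref{eq:blocks} is $O(r^\rho)$ in case (ii) and $o(r^{1/\kappa})$ in case (i). Finally $\Lambda(r)\sim\tau_\kappa r^{1/\kappa}$ by \eqref{eq:sum}, and Lemma~\ref{lem:lower} gives the lower bound in (i).
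\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, part (iii)]
We let the even and the odd $w_n$ take turns at being large. Fix $h\in(\kappa-1,\kappa)$ and $c>0$, and put
$$
\alpha=h-\kappa+1,\qquad\beta=h+\kappa-1,\qquad m_j=cj^{-1/\rho}.
$$
Thus $0<\alpha<\beta$. Choose $y_1$ large and define $\alpha y_{j+1}=\beta y_j+\log(m_jm_{j+1})$. Then $y_{j+1}\ge y_j+1$ and $y_j\asymp(\beta/\alpha)^j$.

Let $g$ be the piecewise linear function with nodes
$$
g(0)=0,\qquad g(y_j)=(-1)^j\big((\kappa-1)y_j+\log m_j\big).
$$
Its slope on $[y_j,y_{j+1}]$ is $(-1)^{j+1}h$, and $|g'|\le h$ everywhere if $y_1$ is large enough. Define
$$
w_n=(n+1)^{-\kappa}\exp\big((-1)^ng(\log(n+1))\big),\qquad b_n=(w_nw_{n+1})^{-1/2}.
$$
By \eqref{eq:w}, these are the $w_n$ of the symmetric problem with parameters $b_n$. The bound $|g'|\le h$ gives $b_n=n^\kappa(1+O(1/n))$ and
$$
\frac{b_{n+1}^2}{b_n^2}=\frac{w_n}{w_{n+2}}\ge\Big(\frac{n+3}{n+1}\Big)^{\kappa-h}>1.
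$$

Put $t_j=e^{y_j}$. For $n\equiv j\pmod2$ we have
$$
(n+1)w_n=\begin{cases}m_j((n+1)/t_j)^\alpha,&t_{j-1}\le n+1\le t_j,\ j\ge2,\\ m_j((n+1)/t_j)^{-\beta},&t_j\le n+1\le t_{j+1}.\end{cases}
$$
The sum of these $w_n$ is $O(m_j)$. Hence $\sum w_n<\infty$ and the problem is indeterminate. Since $\log\log t_j\asymp j$, we also get $L_N=O((\log\log N)^{1-1/\rho})$. Moreover, the sum of $w_n$ over
$$
E_j=\{n\equiv j\ (\mathrm{mod}\ 2):t_j\le n+1\le2t_j\}
$$
is at least $c_0m_j$, where $c_0>0$ depends only on $\beta$.

Let $r\ge1$ and $\eta_n=i^{-n}P_n(ir)/\sqrt{w_n}$. By \eqref{eq:rec} and \eqref{eq:w},
$$
\eta_0=1,\qquad\eta_1=r,\qquad\eta_{n+1}=\eta_{n-1}+rw_n\eta_n.
$$
So $\eta_n$ increases along the even and along the odd indices. With $n_j=\min E_j$ it follows that $\eta_{n_{j+1}}\ge c_0rm_j\eta_{n_j}$. Therefore, for every $J$,
$$
P(ir)\ge\sqrt{c_0m_{J+1}}\;\eta_{n_{J+1}}\ge\sqrt{c_0m_{J+1}}\,(c_0cr)^J(J!)^{-1/\rho}.
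$$
Taking $J=\lfloor(c_0cr)^\rho\rfloor$ we get $\liminf r^{-\rho}\log P(ir)\ge(c_0c)^\rho/\rho$, which exceeds $A$ if $c$ is large. By (ii) the order is exactly $\rho$.
\end{proof}

\section{On the spectrum in Valent's problem}

We prove Theorem~\ref{thm:zeros} by counting the sign changes of an eigenvector in three ranges: up to the turning point, in the oscillatory range, and near infinity. This is the usual WKB scheme; see \cite{GBV} for turning points of difference equations. The estimates we need are proved below. Throughout,
$$
\kappa=p/2,\qquad\nu=\frac{\sigma-1}{p-2}\in(0,1).
$$
Zero terms are omitted when sign changes are counted.

The orthonormal polynomials of the Stieltjes problem are $(-1)^k\sqrt{\pi_k}X_k(x)$, where $X_0=1$, $F_{-1}=0$ and
\begin{equation}\label{eq:system}
X_{k+1}-X_k=\frac{F_k}{\lambda_k\pi_k},\qquad F_k-F_{k-1}=-x\pi_kX_k.
\end{equation}
By \eqref{eq:pi} the coefficients are summable. So $X_k$ and $F_k$ converge to entire functions $X_\infty$ and $F_\infty$ without common zeros. In terms of the functions $B,D$ of the Stieltjes problem, summation of \eqref{eq:system} gives
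$$
F_\infty=-D,\qquad X_\infty=-B-D\sum_k(\lambda_k\pi_k)^{-1}.
$$
The Friedrichs solution is supported by the zeros $z_0<z_1<\cdots$ of $X_\infty$. Every other N-extremal solution is supported by the zeros of $F_\infty-\beta X_\infty$ for some $\beta\in\R$; cf. \cite{BV,Si}.

\begin{lem}\label{lem:sturm}
The sequence $(X_k(x_n))_{k\ge0}$ has exactly $n$ sign changes.
\end{lem}

\begin{proof}
From \eqref{eq:system} we get $F_\infty'X_\infty-F_\infty X_\infty'=-\sum\pi_kX_k^2$. Hence $F_\infty/X_\infty$ decreases between its poles. For $x<0$ all $X_k,F_k$ are positive and increase with $k$, so for each $N$
$$
0<\frac{X_\infty}{F_\infty}\le\frac1{|x|\pi_N}+\sum_{k\ge N}\frac1{\lambda_k\pi_k}.
$$
Thus $F_\infty/X_\infty\to+\infty$ as $x\to-\infty$. It follows that $z_{n-1}<x_n\le z_n$ for every N-extremal solution, where $z_{-1}=-\infty$.

By interlacing and Hurwitz's theorem, the zero of $X_N$ with index $j$ decreases strictly to $z_j$ as $N\to\infty$. So for large $N$ the polynomial $X_N$ has exactly $n$ zeros below $x_n$. By Sturm's theorem this is the number of sign changes in $X_0(x_n),\dots,X_N(x_n)$.
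\end{proof}

From now on $x=x_n$, and limits are taken as $n\to\infty$. Put
$$
g_k=\prod_{j=1}^p\frac{\Gamma((k+1+d_j/p)/2)}{\Gamma((k+1+e_j/p)/2)},\qquad f_k=X_k/g_k.
$$
Then $\lambda_kg_{k+1}=\mu_kg_{k-1}$ for $k\ge1$. Write this number as $G_kg_k$. The system \eqref{eq:system} becomes
$$
f_{k+1}+f_{k-1}=q_kf_k,\qquad q_k=(\lambda_k+\mu_k-x)/G_k,\qquad k\ge1.
$$
The second difference of $\log g_k$ is $O(k^{-2})$, so
$$
G_k=\sqrt{\lambda_k\mu_k}\,(1+O(k^{-2}))=(p(k+s))^p(1+O(k^{-2})).
$$
With $t=k+s$ and $T=(x/4)^{1/p}/p$ we obtain, uniformly in $x$ for large $k$,
\begin{equation}\label{eq:q}
q_k=2-4(T/t)^p(1+O(k^{-2}))+O(k^{-2}).
\end{equation}
The turning point is $t=T$. For $t>T$ define $\varphi(t)=2\arcsin((T/t)^\kappa)$ and $\varphi_k=\varphi(k+s)$. Then $0<\varphi_k<\pi$ and $q_k=2\cos\varphi_k+O(k^{-2})$.

\begin{lem}\label{lem:airy}
Let $H_k=(-1)^kf_k$ and $\ell=(T/4p)^{1/3}$. Fix $m\ge1$, and suppose that the $m$-th sign change of $(H_k)$ occurs in passing from $k_1$ to $k_1+1$. Then $(k_1+s-T)/\ell\to\alpha_m$, the $m$-th zero of $\Ai(-y)$.
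\end{lem}

\begin{proof}
For large $x$ we have $H_1>H_0>0$. We also have $-q_k\ge2$ whenever $k\ge1$ and $t\le T-1$. For bounded $k$ this holds because $q_k\to-\infty$, and for the other $k$ it follows from \eqref{eq:q}. Since $H_{k+1}+H_{k-1}=-q_kH_k$, the sequence $H_k$ is positive and increasing up to the last index $k_*$ with $k_*+s\le T-1$.

Put $y=(t-T)/\ell$. For bounded $y$, \eqref{eq:q} gives
$$
\ell^2(H_{k+1}-2H_k+H_{k-1})=(-y+O(\ell^{-2}))H_k.
$$
Normalize $(H_k,\ell(H_{k+1}-H_k))$ to be a unit vector at $k_*$. These vectors obey an Euler scheme with step $1/\ell$. So every subsequence has a further subsequence along which they converge, locally uniformly in $y$, to $(H,H')$, where $H\ne0$ and $H''=-yH$. The limit $H$ is nonnegative and nondecreasing on $(-\infty,0]$, hence bounded there. Therefore it is a multiple of $\Ai(-y)$. Its zeros are simple and the difference quotients converge, so each zero accounts for exactly one sign change.
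\end{proof}

\begin{lem}\label{lem:bessel}
Fix $m\ge1$, and suppose that the $m$-th sign change of $(f_k)$, counted from the last one, occurs in passing from $k_2$ to $k_2+1$. Then
$$
\frac{2T^\kappa k_2^{1-\kappa}}{\kappa-1}\to j_m,
$$
where $j_m$ is the $m$-th positive zero of the Bessel function $J_\nu$ for the Friedrichs solution, and of $J_{-\nu}$ for the other solutions.
\end{lem}

\begin{proof}
Define $K$ by $K^{p-2}=xp^{-p}=4T^p$, and put $y=k/K$ and $Y_k=c_2K^{1-\sigma}F_k$. By \eqref{eq:pi}, uniformly for $y\ge y_0>0$, the system \eqref{eq:system} reads
$$
X_{k+1}-X_k=\frac{1+o(1)}Ky^{-\sigma}Y_k,\qquad Y_k-Y_{k-1}=-\frac{1+o(1)}Ky^{\sigma-p}X_k.
$$
Rescale the solution by a constant. For the Friedrichs solution we can then take $(X_\infty,Y_\infty)=(0,1)$. Otherwise we can take $(X_\infty,Y_\infty)=(1,\beta c_2K^{1-\sigma})$, which tends to $(1,0)$.

Both $y^{-\sigma}$ and $y^{\sigma-p}$ are integrable at infinity. Solving backwards from infinity and applying Gronwall's inequality, we find that $(X_k,Y_k)$ converges, uniformly for $y\ge y_0$, to the solution of
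$$
X'=y^{-\sigma}Y,\qquad Y'=-y^{\sigma-p}X
$$
with value $(0,1)$, respectively $(1,0)$, at infinity. Up to a constant factor this solution is
$$
X(y)=y^{(1-\sigma)/2}J_{\pm\nu}\Big(\frac{y^{1-\kappa}}{\kappa-1}\Big).
$$

There are no sign changes for large $y$. In the first case $Y_k>0$ there, so $X_k$ increases to $0$. In the second case $X_k$ is close to $1$. Near a zero of $X$ we have $Y\ne0$, so $X_k$ is strictly monotone and changes sign exactly once. Since $K^{\kappa-1}=2T^\kappa$, the lemma follows.
\end{proof}

For $t>T$ we use a Pr\"ufer variable of the kind studied in \cite{KLS}:
$$
Z_k=f_{k+1}-e^{-i\varphi_k}f_k=|Z_k|e^{i\theta_k}.
$$
It satisfies
$$
f_k\sin\varphi_k=|Z_k|\sin\theta_k,\qquad f_{k+1}\sin\varphi_k=|Z_k|\sin(\theta_k+\varphi_k).
$$
Let $N_k$ be the number of sign changes in $f_0,\dots,f_k$. The first identity allows us to choose $\theta_k$ so that the first of the following relations holds. The second relation then follows from the second identity and $0<\varphi_k<\pi$:
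\begin{equation}\label{eq:lift}
\pi N_k<\theta_k\le\pi(N_k+1),\qquad\pi N_{k+1}<\theta_k+\varphi_k\le\pi(N_{k+1}+1).
\end{equation}
In particular $|\theta_{k+1}-\theta_k-\varphi_k|<\pi$.

\begin{lem}\label{lem:wkb}
Let $W(t)=(t-T)\sin\varphi(t)$, and let $t_i=k_i+s$ satisfy $T<t_1\le2T\le t_2$. If $W(t_1)$ and $W(t_2)$ exceed a suitable constant, then
$$
\theta_{k_2}-\theta_{k_1}=\int_{t_1}^{t_2}\varphi(t)\,dt+O\Big(\frac1{W(t_1)}+\frac1{W(t_2)}\Big).
$$
All constants depend only on the rates.
\end{lem}

\begin{proof}
We have $W\asymp(t-T)^{3/2}T^{-1/2}$ on $(T,2T]$ and $W\asymp T^\kappa t^{1-\kappa}$ on $[2T,\infty)$. Put $E(t)=1/((t-T)W(t))$. It follows that
\begin{equation}\label{eq:E}
\max_{[t_1,t_2]}\frac1W+\int_{t_1}^{t_2}E(t)\,dt\le C\Big(\frac1{W(t_1)}+\frac1{W(t_2)}\Big).
\end{equation}
In particular $W$ is large on $[t_1,t_2]$, and so is $t-T\ge W$. The function
$$
\chi(t)=\frac{\varphi'(t)}{\sin\varphi(t)}=-\frac\kappa{t(1-(T/t)^p)}
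$$
satisfies $\chi=O((t-T)^{-1})$ and $\chi'=O((t-T)^{-2})$. Hence $\sin\varphi$ and $E$ vary by a bounded factor on unit intervals, and
$$
\varphi''=O\Big(\frac{\sin\varphi}{(t-T)^2}\Big),\qquad\frac\chi{\sin\varphi}=O(1/W),\qquad\Big(\frac\chi{\sin\varphi}\Big)'=O(E).
$$
Note also that $E$ dominates $(t-T)^{-2}$ and $k^{-2}/\sin\varphi$. Below, an index $k$ means evaluation at $t=k+s$.

The recurrence gives
$$
Z_{k+1}=e^{i\varphi_k}Z_k+\big(e^{i\varphi_{k+1}}-e^{i\varphi_k}+O(k^{-2})\big)f_{k+1},
$$
and therefore
$$
\frac{Z_{k+1}}{e^{i\varphi_k}Z_k}=1+\big(ie^{i\varphi_k}\chi_k+O(E_k)\big)e^{-i(\theta_k+\varphi_k)}\sin(\theta_k+\varphi_k).
$$
Taking principal arguments, as \eqref{eq:lift} permits, we get
\begin{align*}
\theta_{k+1}-\theta_k&=\varphi_k+\tfrac12\chi_k\sin\varphi_k+\tfrac12\chi_k\sin(2\theta_k+\varphi_k)+O(E_k)\\
&=\int_{k+s}^{k+s+1}\varphi(t)\,dt+\tfrac12\chi_k\sin(2\theta_k+\varphi_k)+O(E_k).
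\end{align*}
In particular $\theta_{k+1}=\theta_k+\varphi_k+O((t-T)^{-1})$, which gives
$$
\chi_k\sin(2\theta_k+\varphi_k)=\frac{\chi_k}{2\sin\varphi_k}(\cos2\theta_k-\cos2\theta_{k+1})+O(E_k).
$$
Sum over $k_1\le k<k_2$, using summation by parts for these terms. All error terms are bounded by a constant times the left side of \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Put $\Phi=\pi T+\int_T^\infty\varphi(t)\,dt$. Computing the area in the other order, we have
$$
\Phi=T\int_0^\pi\big(\sin\tfrac y2\big)^{-2/p}dy=TB\Big(\frac12-\frac1p,\frac12\Big)=\tau\sin(\pi/p)\,x^{1/p}.
$$
The last step uses the duplication and reflection formulas for $\Gamma$.

Fix a large $m$, take $k_1,k_2$ from Lemmas~\ref{lem:airy} and \ref{lem:bessel}, and put $t_i=k_i+s$. Then $t_1/T\to1$ and $t_2/T\to\infty$, so $\varphi_{k_1}\to\pi$ and $\varphi_{k_2}\to0$. Near $T$ we have $\pi-\varphi(t)\sim\ell^{-1}\sqrt{(t-T)/\ell}$, and for large $t/T$ we have $\varphi(t)\sim2(T/t)^\kappa$. Hence
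$$
\int_T^{t_1}(\pi-\varphi)\,dt\to\tfrac23\alpha_m^{3/2},\qquad\int_{t_2}^\infty\varphi\,dt\to j_m,
$$
and also $W(t_1)\to\alpha_m^{3/2}$ and $W(t_2)\to(\kappa-1)j_m$. We recall from \cite[Chapter 11]{Ol} and \cite[Sections 15.4 and 15.53]{Wa} that
\begin{equation}\label{eq:special}
\tfrac23\alpha_m^{3/2}=\pi\big(m-\tfrac14\big)+O(1/m),\qquad j_m=\pi\big(m\pm\tfrac\nu2-\tfrac14\big)+O(1/m).
\end{equation}

Next we locate $\theta_{k_1}$ and $\theta_{k_2}$. If $f_k\ne0$, the numbers of sign changes of $f$ and of $H$ up to the index $k$ add up to $k$. So $N_{k_1+1}=k_1+1-m$. Since $f_{k_1}f_{k_1+1}\ge0$, \eqref{eq:lift} shows that both $\theta_{k_1}$ and $\theta_{k_1}+\varphi_{k_1}$ lie in $[\pi N_{k_1+1},\pi(N_{k_1+1}+1)]$. As $\varphi_{k_1}\to\pi$, we get
$$
\theta_{k_1}=\pi(k_1+1-m)+o(1).
$$
By Lemma~\ref{lem:sturm}, $N_{k_2}=n-m$ and $N_{k_2+1}=n-m+1$. Then \eqref{eq:lift} gives $\theta_{k_2}\le\pi(n-m+1)<\theta_{k_2}+\varphi_{k_2}$, so
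$$
\theta_{k_2}=\pi(n-m+1)+o(1).
$$

By Lemma~\ref{lem:wkb} it follows that $\int_{t_1}^{t_2}\varphi\,dt=\pi(n-k_1)+O(1/m)+o(1)$, where the $O$-constant does not depend on $m$ or $n$. Consequently, by \eqref{eq:special},
\begin{align*}
\Phi&=\pi t_1-\int_T^{t_1}(\pi-\varphi)\,dt+\int_{t_1}^{t_2}\varphi\,dt+\int_{t_2}^\infty\varphi\,dt\\
&=\pi(n+s)-\tfrac23\alpha_m^{3/2}+j_m+O(1/m)+o(1)\\
&=\pi\big(n+s\pm\tfrac\nu2\big)+O(1/m)+o(1).
\end{align*}
Letting first $n\to\infty$ and then $m\to\infty$ proves \eqref{eq:zeros}.
\end{proof}

\end{document}
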